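\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\ls}{\lesssim}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\dop}{\mathfrak c}
\newcommand{\ini}{\mathrm{in}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Diffusive Limit of the Boltzmann--Poisson System with General In-Flow Data}
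\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q20, 82D37; Secondary 35Q83, 35B25}
\keywords{semiconductors, drift-diffusion, boundary layer, non-convex domains}

\begin{abstract}
In dimension two or higher, the drift-diffusion limit of the semiconductor Boltzmann--Poisson system with in-flow boundary condition has been justified only for particles that enter in local equilibrium. Any other profile creates a boundary layer of amplitude one, and the entropy estimate then loses one power of the Knudsen number $\e$. We prove the limit for bounded measurable data of any size and profile, in any bounded $C^2$ domain, with the sharp $L^2$ rate $\e^{1/2}$. The result holds as long as the limit stays bounded, which for isotropic diffusion means on every finite time interval. We also treat stationary states at arbitrary applied voltage. The proof puts the boundary layer into the test function and shows that the entropy loss is harmless in $L^p$ for large $p$.
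\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Problem Formulation}

Let $\Omega\subset\R^d$, $d\geq2$, be a bounded $C^2$ domain, not necessarily convex, and let $T>0$. The distributions $f^\e_a(t,x,v)\geq0$ of holes ($a=+1$) and electrons ($a=-1$) solve
\begin{equation}\label{BP}
\left\{
\begin{aligned}
&\p_tf_a^\e+\e^{-1}\big(v\cdot\nabla_x+aE^\e\cdot\nabla_v\big)f_a^\e=\e^{-2}Q_af_a^\e\quad\text{in }(0,T)\times\Omega\times\R^d,\\
&E^\e=-\nabla\phi^\e,\qquad-\Delta\phi^\e=\rho^\e_+-\rho^\e_-+\dop,\qquad\rho_a^\e=\int f_a^\e\ud v,\\
&f_a^\e|_{t=0}=f_a^{\ini},\qquad f_a^\e|_{\gamma_-}=g_a,\qquad\phi^\e|_{\p\Omega}=\phi_b.
\end{aligned}\right.
\end{equation}
Here $\gamma_-$ is the incoming boundary, $\dop(x)$ is the doping, and $\phi_b$ is the applied potential. With $M=(2\pi)^{-d/2}e^{-|v|^2/2}$, the collision operator is
\[
Q_af(v)=\int\sigma_a(v,v')\big(M(v)f(v')-M(v')f(v)\big)\ud v'.
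\]
The kernels $\sigma_a$ are symmetric and Lipschitz, and $0<\sigma_0\leq\sigma_a\leq\sigma_1$. Put $\jv=(1+|v|^2)^{1/2}$ and $k=d+16$. The data are measurable, and for some $A_0$, which may be arbitrarily large,
\begin{equation}\label{data}
0\leq f_a^{\ini},\,g_a\leq A_0\jv^{-k},\qquad\nm{\dop}_{L^\infty}+\nm{\phi_b}_{L^\infty(0,T;W^{2,\infty}(\Omega))}\leq A_0.
\end{equation}
A \emph{bounded solution} of \eqref{BP} is a non-negative distributional solution with $\jv^kf_a^\e\in L^\infty$ that attains its data in the sense of Lemma \ref{green}. No bound uniform in $\e$ is assumed. The unipolar model is included, by taking zero data for one species.

\subsection{Normal Chart near Boundary}

Let $\ell(x)=\operatorname{dist}(x,\p\Omega)$. In a closed collar of $\p\Omega$ the function $\ell$ is $C^2$, and $N=\nabla\ell$ extends the inward unit normal. The pair $(\ell,\pi)$, with $\pi(x)=x-\ell N\in\p\Omega$, is a $C^1$ coordinate system there, and $N$ depends only on $\pi$. Fix a $C^1$ function $0\leq\zeta\leq1$, supported in the collar and equal to $1$ near $\p\Omega$. Set
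\[
\mu=v\cdot N,\qquad\eta=\ell/\e,\qquad\beta=(1+\eta)^{-1}.
\]
The incoming boundary is $\gamma_-=\{x\in\p\Omega,\ \mu>0\}$, and the outgoing boundary is $\gamma_+=\{x\in\p\Omega,\ \mu<0\}$.

\subsection{Limit System}

We omit the index $a$ when only one species is involved. Write
\[
\ol h=\int hM\ud v,\qquad Kh=\int\sigma(v,v')h(v')M(v')\ud v',\qquad\nu=K1,\qquad L=K-\nu,
\]
so that $\int hQf\ud v=\int fLh\ud v$. Let $\chi$ solve $L\chi=-v$, $\ol\chi=0$, and define
\[
D=\ol{v\otimes\chi},\qquad\chi_N=\chi\cdot N,\qquad D_N=N\cdot DN.
\]
For a unit vector $N$, let $Y(\eta,v;N)$ be the solution of the adjoint Milne problem
\begin{equation}\label{milne}
\mu\p_\eta Y+LY=0\quad(\eta>0),\qquad Y(0,v)=-\chi_N(v)\quad(\mu<0)
\end{equation}
that tends to a constant as $\eta\to\infty$; see Section \ref{sec:layer}. Put
\begin{equation}\label{rhob}
H=\chi_N+Y|_{\eta=0},\qquad\rho^b(t,x)=D_N^{-1}\int_{\mu>0}gH\mu\ud v,\qquad\rho^{\ini}=\int f^{\ini}\ud v.
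\end{equation}
The limit is the van Roosbroeck system
\begin{equation}\label{DD}
\left\{
\begin{aligned}
&\p_t\rho_a=\dv\big(D_a(\nabla\rho_a-a\rho_aE)\big),\qquad E=-\nabla\phi,\qquad-\Delta\phi=\rho_+-\rho_-+\dop,\\
&\rho_a|_{t=0}=\rho_a^{\ini},\qquad\rho_a|_{\p\Omega}=\rho_a^b,\qquad\phi|_{\p\Omega}=\phi_b.
\end{aligned}\right.
\end{equation}
Since $\rho^b$ is only bounded, we solve \eqref{DD} by transposition. Let $\cA=\dv(D\nabla\,\cdot\,)$ with the Dirichlet condition. For $\tau\leq T$, let $X_\tau=H^1(0,\tau;L^2)\cap L^2(0,\tau;H^2\cap H^1_0)$, with norm
\[
\nm\xi_X=\nm{\p_t\xi}_{L^2L^2}+\nm\xi_{L^2H^2}+\nm\xi_{L^\infty H^1}.
\]
For a density $\rho$, a force $F$ and $\xi\in X_\tau$, define
\begin{equation}\label{B}
\cB_\tau[\rho,F](\xi)=\int_\Omega\big(\rho(\tau)\xi(\tau)-\rho^{\ini}\xi(0)\big)-\int_0^\tau\!\!\int_\Omega\rho\big(\p_t\xi+\cA\xi+DF\cdot\nabla\xi\big)-\int_0^\tau\!\!\int_{\p\Omega}D_N\rho^b\,N\cdot\nabla\xi.
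\end{equation}
A \emph{bounded solution} of \eqref{DD} is a pair $\rho_\pm\in L^\infty((0,T)\times\Omega)\cap C([0,T];H^{-1})$, with the field $E$ given by \eqref{DD}, such that $\cB_\tau[\rho_a,aE]=0$ for all $\tau$ and both $a$.

\subsection{Literature}

The diffusion approximation of linear transport with boundary layers goes back to \cite{BLP,BSS}. For semiconductors with a prescribed potential it is due to Poupaud \cite{P91}; see \cite{GP} for Fermi--Dirac statistics.

With a self-consistent field, Ben Abdallah and Tayeb \cite{BT} proved the limit in one dimension. Masmoudi and Tayeb \cite{MT} treated several dimensions by a compactness argument for renormalized solutions. Their in-flow data are well prepared, that is, $g=\rho^b(t,x)M(v)$, so no layer appears at leading order. The work closest to ours is that of Ben Ali and Tayeb \cite{BAT}. They allow a general in-flow profile for the relaxation operator and obtain a rate, and they handle the Poisson coupling in one dimension. To our knowledge, the problem with a general profile and Poisson coupling has remained open for $d\geq2$. For the related Vlasov--Poisson--Fokker--Planck system, see \cite{WLL} for reflecting walls and \cite{Bl} for strong convergence without boundary. Stationary solutions at fixed $\e$ are constructed in \cite{P92}, and in \cite{CJ} for binary collisions near equilibrium.

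There are two obstacles. First, if $g$ is not proportional to $M$, the boundary layer produces entropy at the rate $\e^{-1}$. The uniform entropy bound, on which the compactness method rests, is then unavailable. Second, a Hilbert expansion requires derivatives of the layer, and these are singular at grazing velocities. On a curved boundary this already invalidates the classical $L^\infty$ expansion for neutron transport \cite{WG}. For that linear, force-free model, Guo and Wu \cite{GW} obtained the $L^2$ rate $\e^{1/2}$ in non-convex domains, with in-flow data that have three tangential derivatives. Ouyang \cite{O} treated the unsteady problem, and Ouyang and Wu \cite{OW} treated polygons. In \eqref{BP} the field itself differentiates the layer in $v$, and no uniform bound on the field is known in advance.

\subsection{Notation and Convention}

Let $w=c_k\jv^{-k}$, normalized by $\int w\ud v=1$. On a time interval $(0,\tau)$, $\nm\cdot$ is the norm of $L^2((0,\tau)\times\Omega)$. We write $\int_\gamma$ for the integral over $(0,\tau)\times\p\Omega\times\R^d$, and
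\[
\nm f_w^2=\iiint\frac{f^2}w\ud v\ud x\ud t,\qquad\nm S_*^2=\iiint S^2w\ud v\ud x\ud t,\qquad|f|_w^2=\int_\gamma\frac{f^2}w|\mu|.
\]
When the argument $t$ is displayed, as in $\nm{f(t)}_w$, there is no time integral. We put $f^\perp=f-M\int f\ud v$. Note that
\begin{equation}\label{pair}
\Big|\iiint fS\Big|\leq\nm{f^\perp}_w\nm S_*\quad\text{if }\ol S=0.
\end{equation}
Constants in $\ls$ do not depend on $\e$ or $\tau\leq T$. They may depend on $\Omega,\sigma_\pm,A_0,T$, on exponents, and on the bounds stated in each result.

Both Poisson equations have the form $E=E_*+\cE[\rho_+-\rho_-]$. Here $E_*$ is the field of $\dop$ and $\phi_b$, and $\cE[q]=-\nabla(-\Delta)^{-1}q$ with the Dirichlet condition. For $1<p<\infty$, elliptic theory gives $E_*\in L^\infty W^{1,p}$ and
\begin{equation}\label{ell}
\nm{\cE[q]}_{L^2}\ls\nm q_{H^{-1}},\qquad\nm{\cE[q]}_{W^{1,p}}\ls\nm q_{L^p}.
\end{equation}

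\subsection{Main Results}

\begin{theorem}\label{main}
Assume \eqref{data}, and let $T>0$ be arbitrary.

\textup{(i)} If $D_\pm$ are multiples of the identity, then \eqref{DD} has a unique bounded solution on $[0,T]$.

\textup{(ii)} Let $D_\pm$ be arbitrary, and let $\rho_\pm$ be a bounded solution of \eqref{DD} on $[0,T]$. For all sufficiently small $\e$, the system \eqref{BP} has a bounded solution on $[0,T]$. Every bounded solution satisfies
\begin{equation}\label{rate}
\sum_{a=\pm}\nm{f_a^\e-\rho_aM}_w+\sup_{t\leq T}\nm{(E^\e-E)(t)}_{L^2(\Omega)}\ls\e^{1/2},
\end{equation}
and $\nm{E^\e-E}_{L^\infty((0,T)\times\Omega)}\ls\e^\alpha$ for every $\alpha<\frac1{d+2}$.

\textup{(iii)} In \textup{(ii)}, suppose that $g_a$ does not agree almost everywhere with a function of the form $r(t,x)M(v)$. Then $\nm{f_a^\e-\rho_aM}_w\geq c\,\e^{1/2}$ for some $c>0$ and all small $\e$.
\end{theorem}

\begin{theorem}\label{steady}
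Assume in addition that $\phi_b$ and $g_\pm$ are independent of $t$ and that $g_\pm\leq A_0M$. Let $D_\pm$ be arbitrary. There is a constant $C$ such that, for every $\e\in(0,1]$, \eqref{BP} has a stationary solution with $0\leq f^\e_\pm\leq CM$. Any sequence of such solutions with $\e\to0$ has a subsequence along which
\[
\jv^{k/2}(f_a^\e-\rho_aM)\to0\ \text{ in }L^2(\Omega\times\R^d),\qquad E^\e\to E\ \text{ uniformly},
\]
where $\rho_\pm$ is a bounded stationary solution of \eqref{DD}.
\end{theorem}

\begin{remark}
The hypothesis of \textup{(i)} holds whenever $\sigma_\pm$ are invariant under the symmetries of the cube, and in particular for the relaxation operator. Theorem \ref{main} requires no smallness, smoothness or compatibility of $f^{\ini}$ and $g$. It covers drifted Maxwellians, injection at any temperature, and contacts that are switched on abruptly.
\end{remark}

\begin{remark}
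We do not prove uniqueness for \eqref{BP}, and we make no claim about renormalized solutions that are not bounded. As in \cite{MT}, the in-flow condition is imposed on all of $\p\Omega$.
\end{remark}

\subsection{Methodology}

We first study one species in a given force $F$, with constants that depend on $F$ only through $\nm F_{L^\infty}$. We accept the entropy loss and prove, for every $p\geq2$,
\begin{equation}\label{idea1}
\sup_t\nm{\rho^\e(t)}_{L^p}\ls\e^{-1/p}.
\end{equation}
The functional used here contains a weight that is odd in $v$, and this also yields the Hardy-type bound $\nm{\beta f}_w\ls\e^{1/2}$.

Next we show that $\rho^\e$ solves the transposed limit equation up to an error $O(\e^{1/2})$. For this we test with
\begin{equation}\label{idea2}
\xi+\e\chi\cdot\nabla\xi+\e(N\cdot\nabla\xi)\,Y(\eta,v;N),
\end{equation}
suitably regularized. This function vanishes on $\gamma_+$, and its trace on $\gamma_-$ produces $\rho^b$. The data are never differentiated.

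Parabolic duality then gives $E^\e-E=O(\e^{1/2})$ in $L^\infty L^2$. Interpolation with \eqref{idea1} for large $p$ makes $E^\e-E$ small in $L^\infty$, and this closes the argument.

Two devices are taken from Guo and Wu \cite{GW}. One is the addition of the conservation law to the identity for the first-order test function, which cancels the terms of order $\e^{-1}$. The other is the grazing cutoff of width $\e$ in a flat layer. Corrected test functions are classical \cite{BLP}. The test function in Lemma \ref{kernel} is of the type used in \cite{DMS}, and large $L^p$ norms are used to control the field in \cite{Bl}.

\section{Asymptotic Analysis}

\subsection{Interior Corrector}

The operator $L$ is bounded and self-adjoint on $L^2(M\ud v)$, and
\begin{equation}\label{gap}
-\ol{hLh}=\frac12\iint\sigma MM'(h-h')^2\geq\sigma_0\,\ol{(h-\ol h)^2}.
\end{equation}
Hence $\chi$ is well defined, and $D_{ij}=-\ol{\chi_iL\chi_j}$ is symmetric and positive definite. The operator $K$ maps $L^1(M\ud v)$ to bounded Lipschitz functions. Since $\chi=(v+K\chi)/\nu$, we obtain
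\begin{equation}\label{chi}
|\chi|+|\nabla\chi|\ls\jv,\qquad\ol{\p_i\chi_j}=\ol{v_i\chi_j}=D_{ij}.
\end{equation}

\subsection{Boundary Layer}\label{sec:layer}

Half-space problems of this type are studied in \cite{BSS,P91}. We need pointwise bounds and Lipschitz dependence on $N$, so we give a proof, using the energy method of \cite{BCN}. In this subsection $\eta\geq0$ and $N\in\mathbb S^{d-1}$ are independent variables.

\begin{lemma}\label{half}
Suppose that $|y(v)|\ls\jv^2$, that $\ol s=0$, and that $|s(\eta,v)|\ls\jv^{m+2}\beta^m$ for every $m\geq0$. The problem
\[
\mu\p_\eta Y+LY=s,\qquad Y(0,v)=y(v)\quad(\mu<0)
\]
has exactly one solution $Y=\lambda+Z$ with $\lambda\in\R$ and $Z\in L^2(M\ud v\ud\eta)$. It satisfies $\ol{\mu Y}=0$ and, for every $m\geq0$,
\begin{equation}\label{halfest}
|\lambda|\ls1,\qquad\ol{\jv|Z|}\ls\beta^m,\qquad|Z|\ls\jv^{2m+2}\beta^m.
\end{equation}
The constants depend only on $\sigma$, on $m$, and on the constants in the hypotheses.
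\end{lemma}

\begin{proof}
\emph{Step 1: Slab.} Solve the problem on $(0,R)$ with $Y(R,v)=Y(R,v-2\mu N)$. Integration along characteristics gives a fixed-point equation for $\nu^{-1}KY$ in $L^\infty$. Each characteristic reaches $\eta=0$ within time $2R/|\mu|$. So the linear part of this equation has norm at most $1-\sigma_0\sigma_1^{-1}\ol{e^{-2\sigma_1R/|\mu|}}<1$, and there is a solution, of polynomial growth in $v$.

The flux $\ol{\mu Y}$ is constant and vanishes at $R$, so it is zero. Since $L\chi_N=-\mu$,
\[
\p_\eta\ol{\mu\chi_NY}=\ol{\chi_Ns}+\ol{\mu Y}=\ol{\chi_Ns}.
\]
Set $\lambda=D_N^{-1}\ol{\mu\chi_NY}(R)$, $Z=Y-\lambda$ and $z^2=\ol{Z^2}$. Then $|\ol{\mu\chi_NZ}|\ls\beta^m$ for every $m$. We have $D_N\ol Z=\ol{\mu\chi_NZ}-\ol{\mu\chi_N(Z-\ol Z)}$, so \eqref{gap} gives $z^2\ls-\ol{ZLZ}+\beta^m$. Multiplying the equation by $ZM$, we find
\begin{equation}\label{flux}
\p_\eta\ol{\mu Z^2}=-2\ol{ZLZ}+2\ol{sZ}\geq cz^2-C_m\beta^m.
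\end{equation}
Now $\ol{\mu Z^2}=\ol{\mu Y^2}$, and this vanishes at $R$. Integration therefore gives $\ol{|\mu|Y^2}(0)+\int_0^Rz^2\ls1$, and then $|\lambda|\ls1$. A weak limit as $R\to\infty$ solves the half-space problem. It retains these bounds, the identity $\ol{\mu Y}=0$, and the bound on $\ol{\mu\chi_NZ}$.

\emph{Step 2: Decay.} Any solution with $Z\in L^2$ satisfies
\begin{equation}\label{duh}
Z(\eta,v)=\mathbf 1_{\mu<0}\,e^{-\nu\eta/|\mu|}(y-\lambda)+\int_{r>0,\ \eta+\mu r>0}e^{-\nu r}(KZ-s)(\eta+\mu r,v)\ud r.
\end{equation}
Note that $|KZ|\leq\sigma_1z$ and $1+\eta\leq(1+\eta+\mu r)(1+|\mu|r)$.

Suppose that $\nm{(1+\eta)^mz}_{L^2}\ls1$, as is the case for $m=0$. By \eqref{duh} and Minkowski's inequality, $\nm{(1+\eta)^mZ(\cdot,v)}_{L^2}$ grows at most polynomially in $v$. Hence $\int(1+\eta)^{2m}\ol{|\mu|Z^2}\ls1$. In particular the computation \eqref{flux} is valid on the half-line. Multiply it by $\min(1+\eta,R)^{2m+1}$, integrate by parts, and let $R\to\infty$. This gives $\nm{(1+\eta)^{m+1/2}z}_{L^2}\ls1$. By induction the bound holds for every $m$.

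The Cauchy--Schwarz inequality in \eqref{duh} now gives $|Z|\ls\jv^{C_m}(1+|\mu|^{-1/2})\beta^m$. Averaging proves the second bound in \eqref{halfest}. Thus $|KZ|\ls\beta^m$, and \eqref{duh} gives the third bound.

\emph{Step 3: Uniqueness.} Let $s=y=0$. The flux $\ol{\mu Z}$ is constant and square integrable, so it is zero. Then $\ol{\mu Y^2}=\ol{\mu Z^2}$ is non-negative at $0$, non-decreasing, and integrable by \eqref{duh}. It therefore vanishes. Hence $LZ=0$ and $\p_\eta Z=0$, which forces $Z=0$ and $\lambda=0$.
\end{proof}

From now on, $Y=\lambda(N)+Z(\eta,v;N)$ is the solution of \eqref{milne}.

\begin{proposition}\label{layer}
The function $\lambda$ is Lipschitz, and for every $m\geq0$
\begin{equation}\label{Z1}
|Z|\ls\jv^{m+1}\beta^m,\qquad|KZ|\ls\beta^m.
\end{equation}
On $\{\mu\neq0\}$ the function $Z$ is locally Lipschitz in $(\eta,v,N)$. Its local Lipschitz constant in $(v,N)$ is at most
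\begin{equation}\label{Z2}
C\jv^6\big(1+|\mu|^{-1}\big)\beta^2.
\end{equation}
Moreover $0\leq H\ls\jv$, $H=0$ for $\mu<0$, and $\ol{\mu H}=D_N$.
\end{proposition}

\begin{proof}
The bounds \eqref{Z1} follow from \eqref{halfest} and \eqref{duh} with $s=0$. The equation gives $\p_\eta Z=-LZ/\mu$.

For the dependence on $v$, put $q=\nu/|\mu|$ and $S=KZ/\nu$. Then \eqref{duh} reads
\[
Z=-\mathbf 1_{\mu<0}\,e^{-q\eta}(\chi_N+\lambda)+\int qe^{-q|\eta-\eta'|}S(\eta',v)\ud\eta',
\]
where the integral is over $\eta'>\eta$ if $\mu>0$, and over $0<\eta'<\eta$ if $\mu<0$. We have $q^{-1}\ls\jv$, $|\nabla_vq|\ls q(1+|\mu|^{-1})$ and $|S|+|\nabla_vS|\ls\beta^2$. Applying $q\p_q$ to $e^{-qr}$ or $qe^{-qr}$ gives a function bounded by $Ce^{-qr/2}$ or $Cqe^{-qr/2}$, respectively. Hence
\begin{equation}\label{Zv}
|\nabla_vZ|\ls\jv^3\big(1+|\mu|^{-1}\big)\beta^2.
\end{equation}

For the dependence on $N$, let $O\neq I$ be a rotation and put $\widetilde Y(\eta,v)=Y(\eta,Ov;ON)=\lambda(ON)+\widetilde Z$. Let $L_O$ be the operator with kernel $\sigma(Ov,Ov')$. Then $\mu\p_\eta\widetilde Y+L_O\widetilde Y=0$. So $\widetilde Y-Y$ solves the problem of Lemma \ref{half} with
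\[
s=(L-L_O)\widetilde Z,\qquad y=\chi(v)\cdot N-\chi(Ov)\cdot ON.
\]
Both kernels are symmetric, so $\ol s=0$. They differ by at most $C|O-I|(|v|+|v'|)$. By \eqref{Z1} and \eqref{chi}, the hypotheses of Lemma \ref{half} hold after division by $|O-I|$. Therefore
\[
|\lambda(ON)-\lambda(N)|\ls|O-I|,\qquad|Z(\eta,Ov;ON)-Z(\eta,v;N)|\ls|O-I|\jv^6\beta^2.
\]
Any $N'$ near $N$ equals $ON$ for some $O$ with $|O-I|\ls|N'-N|$. Together with \eqref{Zv}, this proves \eqref{Z2}.

The stated properties of $H$ are immediate, except for its sign. The function $G=\eta+\chi_N+Y$ solves $\mu\p_\eta G+LG=0$. By convexity, its negative part satisfies $\mu\p_\eta G_-+LG_-\geq0$. So $\ol{\mu G_-}$ is non-decreasing. It tends to $0$ at infinity, because $|G-\eta|\ls\jv$. At $\eta=0$ it equals $\int_{\mu>0}\mu H_-M\ud v$. Hence $H_-=0$.
\end{proof}

It follows that $0\leq\rho^b\ls1$, and that $\rho^b=r$ when $g=r(t,x)M$.

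Fix a smooth function $0\leq\vartheta\leq1$ with $\vartheta=0$ on $[-1,1]$ and $\vartheta=1$ outside $[-2,2]$. In the collar, define the cutoff layer
\begin{equation}\label{cut}
B(x,v)=\vartheta(\mu/\e)\,Z\big(\eta,v;N(x)\big).
\end{equation}

\subsection{Construction of the Limit}

\begin{lemma}\label{stab}
Let $\rho_\pm$ be a bounded solution of \eqref{DD} on $[0,\tau_0]$. Let $\widetilde\rho_\pm\in L^\infty\cap C([0,\tau_0];H^{-1})$, and put $\widetilde E=E_*+\cE[\widetilde\rho_+-\widetilde\rho_-]$. Assume that $|\widetilde E|\leq A$ and
\[
\big|\cB_\tau[\widetilde\rho_a,a\widetilde E](\xi)\big|\leq\delta\nm\xi_X\qquad\text{for all }\tau\leq\tau_0,\ \xi\in X_\tau,\ a=\pm1.
\]
Then $r_a=\widetilde\rho_a-\rho_a$ satisfies
\[
\sup_{t\leq\tau_0}\nm{r_a(t)}_{H^{-1}}+\nm{r_a}_{L^2((0,\tau_0)\times\Omega)}\ls\delta.
\]
The constant depends on the two pairs only through $A$ and $\nm{\rho_\pm}_{L^\infty}$.
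\end{lemma}

\begin{proof}
Given $G\in L^2$ and $\xi_\tau\in H^1_0$, solve
\[
\p_t\xi+\cA\xi+aD\widetilde E\cdot\nabla\xi=-G,\qquad\xi(\tau)=\xi_\tau,\qquad\xi|_{\p\Omega}=0.
\]
Multiplication by $\cA\xi$ and Gronwall's inequality give $\nm\xi_X\ls\nm G+\nm{\xi_\tau}_{H^1}$. Subtracting the two expressions \eqref{B}, we get
\[
\int_\Omega r_a(\tau)\xi_\tau+\int_0^\tau\!\!\int_\Omega r_aG=\cB_\tau[\widetilde\rho_a,a\widetilde E](\xi)+a\int_0^\tau\!\!\int_\Omega\rho_aD(\widetilde E-E)\cdot\nabla\xi.
\]
By duality and \eqref{ell},
\[
\nm{r_a(\tau)}_{H^{-1}}^2+\nm{r_a}^2\ls\delta^2+\int_0^\tau\nm{(r_+-r_-)(t)}_{H^{-1}}^2\ud t.
\]
Sum over $a$ and apply Gronwall's inequality.
\end{proof}

The next result is classical for regular data; see \cite{GG}.

\begin{proposition}\label{global}
If $D_\pm$ are scalars, then \eqref{DD} has a unique bounded solution on $[0,T]$, and it is non-negative.
\end{proposition}

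\begin{proof}
Uniqueness is Lemma \ref{stab} with $\delta=0$. Let $A_1$ bound $\rho^{\ini}_\pm$ and $\rho^b_\pm$, and put $\Lambda=A_0\max_aD_a$ and $\Theta(t)=A_1e^{\Lambda t}$.

Assume first that $\rho^{\ini}_a\in C_c^\infty(\Omega)$, and that $\rho_a^b$ is the restriction of a smooth function vanishing near $t=0$. Given $q_\pm\in L^2((0,T)\times\Omega)$, let $m_a$ be the truncation of $q_a$ to $[0,\Theta(t)]$, and put $E=E_*+\cE[m_+-m_-]$. With the given data, solve the linear equations
\[
\p_t\rho_a-D_a\Delta\rho_a+aD_aE\cdot\nabla\rho_a+D_a(m_a-m_{-a}+a\dop)\rho_a=0.
\]
The coefficients are bounded independently of $q$. So $q\mapsto\rho$ is continuous on $L^2$, with range bounded in $H^1L^2\cap L^2H^2$. Schauder's theorem gives a fixed point.

At the fixed point $\rho_a\geq0$, by the weak maximum principle. Where $\rho_a>\Theta$, we have $m_a=\Theta\geq m_{-a}$, and so
\[
(\p_t-D_a\Delta+aD_aE\cdot\nabla)(\rho_a-\Theta)\leq\Lambda(\rho_a-\Theta).
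\]
Testing with $(\rho_a-\Theta)_+$ gives $\rho_a\leq\Theta$. Thus $m_a=\rho_a$. Since $a\dv E=m_a-m_{-a}+a\dop$, we have solved \eqref{DD}.

Approximate general data in $L^2$ by such data with values in $[0,A_1]$. The solutions and their fields are uniformly bounded. By Lemma \ref{stab} they form a Cauchy sequence in $L^2L^2\cap C([0,T];H^{-1})$, and the limit is a bounded solution.
\end{proof}

\section{Linear Equation}

In this section and the next we consider one species in a given force $F$. We assume that $F\in L^\infty(0,\tau;W^{1,p_0}(\Omega))$ for some $p_0>d$, and that $|F|\leq A$. All constants, and the smallness required of $\e$, depend on $F$ only through $A$. Put
\[
\cT=\p_t+\e^{-1}(v\cdot\nabla_x+F\cdot\nabla_v),\qquad\cP=\cT+\e^{-2}L.
\]
With data satisfying \eqref{data}, the problem is
\begin{equation}\label{lin}
\cT f=\e^{-2}Qf,\qquad f|_{t=0}=f^{\ini},\qquad f|_{\gamma_-}=g.
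\end{equation}

\subsection{Weak Formulation}

\begin{lemma}[Traces and Green's identity, \cite{Mi}]\label{green}
Suppose that $f$ and $\cT f$ are bounded on bounded sets of velocities. Then $f\in C([0,\tau];L^1_{\rm loc}(\bar\Omega\times\R^d))$, and $f$ has a boundary trace that is bounded on bounded sets of velocities. For Lipschitz $\Xi$ with bounded support in $v$,
\[
\Big[\iint f\Xi\Big]_0^\tau=\iiint\big(\Xi\,\cT f+f\,\cT\Xi\big)+\e^{-1}\int_\gamma f\Xi\mu.
\]
For $\Phi\in C^1(\R)$ we have $\cT\Phi(f)=\Phi'(f)\cT f$, and taking traces commutes with $\Phi$.
\end{lemma}

Let $\Phi$ approximate the positive part and let $\Xi\to1$. This gives the comparison principle for \eqref{lin} in the class $\jv^kf\in L^\infty$, and hence uniqueness. For smooth $F$, iteration along characteristics gives a solution with
\begin{equation}\label{crude}
0\leq f\leq A_0e^{Ct/\e^2}\jv^{-k},
\end{equation}
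since the right-hand side is a supersolution for a constant $C$ that depends only on $A$, $\sigma_1$ and $d$. Mollifying $F$ and passing to a weak-$*$ limit gives a solution for general $F$. By uniqueness, the solution is weak-$*$ continuous under uniform convergence of the force.

For this solution, Lemma \ref{green} gives
\begin{equation}\label{weak}
\Big[\iint f\Xi\Big]_0^\tau-\iiint f\,\cP\Xi=\e^{-1}\int_\gamma f\Xi\mu.
\end{equation}
By density, \eqref{weak} holds for finite sums of products $\theta(t,x)\Psi(x,v)$, where $\theta\in H^1((0,\tau)\times\Omega)$ and $\Psi$ is locally Lipschitz with $|\Psi|+|\nabla\Psi|\leq C_\e\jv^8$. We write $\rho^\e=\int f\ud v$. Then $\p_t\rho^\e+\e^{-1}\dv j=0$, where $j=\int vf^\perp\ud v$.

\subsection{Construction of Test Functions}

Let $J=(1-\e^2\cA)^{-1}$. It is a self-adjoint contraction on $L^2(\Omega)$, and it maps $H^{-1}$ to $H^1_0$. The energy identity for $J$ gives
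\begin{equation}\label{J1}
\e\nm{\nabla Jq}_{L^2}\ls\nm q_{L^2},\qquad\e^2\nm{\nabla J\dv j}_{L^2}\ls\nm j_{L^2}.
\end{equation}
For $\xi\in X_\tau$ we have $\cA J\xi=J\cA\xi$ and $\xi-J\xi=-\e^2J\cA\xi$. Hence
\begin{equation}\label{J2}
\nm{J\xi}_X+\e\nm{\nabla\p_tJ\xi}+\e^{-1}\nm{\nabla(\xi-J\xi)}+\e^{-1/2}\nm{\nabla(\xi-J\xi)}_{L^2L^2(\p\Omega)}\ls\nm\xi_X.
\end{equation}
The last term is bounded by means of the trace inequality $\nm q_{L^2(\p\Omega)}^2\ls\nm q_{L^2}\nm q_{H^1}$.

For a function $\theta(t,x)$, the equation $L\chi=-v$ gives
\begin{equation}\label{Pchi}
\cP(\e\chi\cdot\nabla\theta)=\cA\theta+DF\cdot\nabla\theta-\e^{-1}v\cdot\nabla\theta+S[\theta],
\end{equation}
where
\[
S[\theta]=\e\chi\cdot\nabla\p_t\theta+(v\otimes\chi-D):\nabla^2\theta+\sum_{i,j}F_i(\p_i\chi_j-D_{ij})\p_j\theta.
\]
By \eqref{chi},
\begin{equation}\label{Stheta}
\ol{S[\theta]}=0,\qquad\nm{S[\theta]}_*\ls\e\nm{\nabla\p_t\theta}+\nm\theta_{L^2H^2}.
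\end{equation}

Given $\xi\in X_\tau$, the regularized form of \eqref{idea2} is
\begin{equation}\label{Xi}
\Xi=\xi+\e\chi\cdot\nabla J\xi+\e b\,(\lambda+B),\qquad b=\zeta N\cdot\nabla J\xi,\qquad\lambda=\lambda(N(x)).
\end{equation}
By \eqref{Pchi},
\begin{equation}\label{PXi}
\cP\Xi=\p_t\xi+\cA J\xi+DF\cdot\nabla J\xi+\e\lambda\p_tb+S_1+S_2,
\end{equation}
where
\begin{align*}
S_1&=\e^{-1}v\cdot\nabla(\xi-J\xi)+S[J\xi]+v\cdot\nabla(\lambda b),\\
S_2&=(\e\p_tb+v\cdot\nabla b)B+\e b\,\cP B.
\end{align*}

\subsection{Estimates of Boundary and Source Terms}

\begin{lemma}\label{source}
We have $\ol{S_1}=0$ and $\nm{S_1}_*+\nm{\beta^{-1}S_2}_*\ls\nm\xi_X$.
\end{lemma}

\begin{proof}
By \eqref{J2},
\begin{equation}\label{best}
\e\nm{\p_tb}+\nm b_{L^2H^1}\ls\nm\xi_X.
\end{equation}
The claims about $S_1$ follow from \eqref{J2}, \eqref{Stheta} and the Lipschitz continuity of $\lambda$. The first part of $S_2$ is controlled by \eqref{best} and $|B|\ls\jv^3\beta^2$.

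To estimate $\cP B$, use the coordinates $(\ell,\pi)$. In them, $v\cdot\nabla_x$ equals $\e^{-1}\mu\p_\eta$ plus a derivative in $\pi$ with coefficients $O(|v|)$. The latter acts on $B$ only through $N$. By \eqref{milne}, with $\vartheta=\vartheta(\mu/\e)$,
\[
\mu\p_\eta B+LB=(1-\vartheta)KZ-K\big((1-\vartheta)Z\big).
\]
By \eqref{Z1}, this is $O\big((\mathbf 1_{|\mu|\leq2\e}+\e)\beta^2\big)$. The derivatives of $B$ in $v$ and $\pi$ are supported in $\{|\mu|\geq\e\}$. They are bounded by means of \eqref{Z2} and $\e^{-1}|\vartheta'(\mu/\e)|\ls|\mu|^{-1}$. Altogether,
\[
\e|\cP B|\ls\jv^7\Big(1+\frac1{\e+|\mu|}\Big)\beta^2.
\]
Since $k=d+16$, we have $\int\jv^{14}\big(1+(\e+|\mu|)^{-1}\big)^2w\ud v\ls\e^{-1}$. The trace theorem on the surfaces $\{\ell=\text{const}\}$ gives $\nm{\beta b}^2\ls\e\nm b_{L^2H^1}^2$. Hence
\[
\nm{\beta^{-1}\e b\,\cP B}_*^2\ls\e^{-1}\nm{\beta b}^2\ls\nm\xi_X^2.\qedhere
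\]
\end{proof}

\begin{lemma}\label{bdry}
The solution of \eqref{lin} satisfies
\[
\Big|\e^{-1}\int_\gamma f\Xi\mu-\int_0^\tau\!\!\int_{\p\Omega}D_N\rho^b\,N\cdot\nabla\xi\Big|\ls\big(\e^{1/2}+\e|f|_w\big)\nm\xi_X.
\]
\end{lemma}

\begin{proof}
On $\p\Omega$ we have $\xi=J\xi=0$, and so $\nabla J\xi=bN$. Therefore
\[
\e^{-1}\Xi=bH-b(1-\vartheta)Z|_{\eta=0}.
\]
Since $H=0$ on $\gamma_+$, the first term contributes $\int_0^\tau\!\int_{\p\Omega}D_N\rho^b\,b$. By \eqref{J2}, replacing $b$ with $N\cdot\nabla\xi$ costs $C\e^{1/2}\nm\xi_X$. The second term contributes at most
\[
C|f|_w\nm b_{L^2L^2(\p\Omega)}\Big(\int_{|\mu|\leq2\e}|\mu|\jv^2w\ud v\Big)^{1/2}\ls\e|f|_w\nm\xi_X.\qedhere
\]
\end{proof}

\section{Remainder Estimate}

\subsection{Basic Energy Estimate}

\begin{lemma}\label{energy}
Let $2\leq p<\infty$, and let $\e$ be small, depending on $p$ and $A$. The solution of \eqref{lin} satisfies
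\begin{gather}
\sup_t\nm{\rho^\e(t)}_{L^p}\ls\e^{-1/p},\qquad\sup_t\nm{f(t)}_w\ls\e^{-1/2},\label{en1}\\
\nm{f^\perp}_w+\nm{\beta f}_w\ls\e^{1/2},\qquad|f|_w\ls1.\label{en2}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: Particles that have not collided.} Let $f^0$ solve $\cT f^0+\e^{-2}\nu f^0=0$ with data $f^{\ini}$ and $g$. Put $\iota(t)=\exp(-\sigma_0t/(2\e^2))$. Each of the functions
\[
\jv^{-k}\iota(t)\qquad\text{and}\qquad\jv^{-k}\Big(1+\frac{\sigma_0\eta}{4\jv}\Big)^{-2}
\]
has a logarithm whose $\cT$-derivative is at least $-\sigma_0/(2\e^2)-A(k+2)/\e$. For small $\e$, both are therefore supersolutions. By comparison,
\begin{equation}\label{f0}
0\leq f^0\ls\jv^{2-k}(\iota+\beta^2).
\end{equation}
Since $\int_0^T\iota\ls\e^2$ and $\int_\Omega\beta^2\ls\e$, the function $f^0$ satisfies all the stated bounds. The difference $f^1=f-f^0$ is non-negative and has zero data. It solves
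\[
\cT f^1=\e^{-2}Qf^1+\e^{-2}M\int\sigma(v,v')f^0(v')\ud v'.
\]

\emph{Step 2: Velocity weight.} A Gaussian weight would not control the force term at large velocities. We use instead the probability density
\[
W=(1-\e^2)M+\e^2w.
\]
It satisfies $W\ls w$ and $|\nabla\log W|\ls\min(\jv,\e^{-1/2})$. The bound by $\e^{-1/2}$ follows from $M^{3/4}(\e^2w)^{1/4}\ls W$. Write $[h]=\int hW\ud v$ and $L_Wh=\int\sigma W'(h'-h)\ud v'$.

Let $h=f^1/W$, which is bounded by \eqref{crude}. We have $M\leq W/(1-\e^2)$ and $|\nu-\int\sigma W'\ud v'|\leq\sigma_1\e^2$. Together with \eqref{f0}, these give
\[
\cT h\leq\e^{-2}L_Wh-\e^{-1}(F\cdot\nabla\log W)h+C(h+[h])+C\e^{-2}(\iota+\beta^2).
\]
Set
\[
u=h^{p/2},\qquad U^2=[u^2],\qquad V^2=\big[(u-[u])^2\big].
\]
By convexity, $ph^{p-1}L_Wh=L_W(u^2)-\Gamma$ with $\Gamma\geq0$. Symmetrize, and use $(h-h')(h^{p-1}-h'^{\,p-1})\geq4(p-1)p^{-2}(u-u')^2$. This gives $[\Gamma]\geq2\sigma_0V^2$. By the chain rule,
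\begin{equation}\label{local}
\begin{aligned}
\cT(Wu^2)\leq{}&\e^{-2}W\big(L_W(u^2)-\Gamma\big)-(p-1)\e^{-1}u^2F\cdot\nabla W\\
&+CWh^{p-1}\big(h+[h]+\e^{-2}(\iota+\beta^2)\big).
\end{aligned}
\end{equation}

\emph{Step 3: Boundary weight.} Fix a non-zero radial function $0\leq\omega\in C_c^\infty(\R^d)$ with $|v|\omega\leq1$. For $0<\kappa\leq\frac12$, put
\[
\psi=1+\kappa\beta\zeta\mu\,\omega(v)\in\big[\tfrac12,\tfrac32\big].
\]
We compute $\int\cT(\psi Wu^2)\ud v$ term by term. Until $\kappa$ is chosen, the constants do not depend on it.

For the collision term, $[L_W(u^2)]=0$ and $\iint WW'|u^2-u'^2|\ls UV$. Hence
\[
\big[\psi\big(L_W(u^2)-\Gamma\big)\big]\leq-\sigma_0V^2+C\kappa\beta UV.
\]
For the derivative of $\psi$, the identity $v\cdot\nabla_x\beta=-\e^{-1}\beta^2\mu$ gives
\[
[u^2\cT\psi]\leq-\e^{-2}\kappa\beta^2\zeta[\mu^2\omega u^2]+C\e^{-1}\beta U^2.
\]
Here $[\mu^2\omega u^2]\geq c_0U^2-CV^2$ for some $c_0>0$, and $\e^{-2}\beta^2(1-\zeta)\ls1$.

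For the force term, expand $u^2$ around $[u]$, and use $\int\nabla W\ud v=0$ and $[\jv^2]\ls1$. This gives
\[
\Big|\int\psi u^2F\cdot\nabla W\ud v\Big|\ls UV+\e^{-1/2}V^2+\beta U^2.
\]
By H\"older's inequality, the last line of \eqref{local} contributes at most $CU^2+C\e^{-2}(\iota+\beta^2)U^{2-2/p}$. Summing,
\begin{align*}
\int\cT(\psi Wu^2)\ud v\leq{}&-\e^{-2}\big(\sigma_0V^2+c_0\kappa\beta^2U^2\big)+C\e^{-2}\kappa\big(\beta UV+V^2\big)+C\e^{-3/2}V^2\\
&+C\e^{-1}\big(UV+\beta U^2\big)+CU^2+C\e^{-2}(\iota+\beta^2)U^{2-2/p}.
\end{align*}
Note that $C\kappa\beta UV\leq\frac14c_0\kappa\beta^2U^2+C'\kappa V^2$. Choose $\kappa$ small, and then $\e$ small. Young's inequality gives
\[
\int\cT(\psi Wu^2)\ud v\leq-c\e^{-2}\big(V^2+\beta^2U^2\big)+C\big(1+\e^{-2}\iota\big)(1+U^2)+C\e^{-2}\beta^2.
\]
Integrate with Lemma \ref{green}. We have $u=0$ on $\gamma_-$ and at $t=0$, and $\int_0^T\e^{-2}\iota\ls1$, and $\int_\Omega\e^{-2}\beta^2\ls\e^{-1}$. Gronwall's inequality yields
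\begin{equation}\label{Lp}
\sup_t\int_\Omega U^2+\e^{-2}\int_0^\tau\!\!\int_\Omega\big(V^2+\beta^2U^2\big)+\e^{-1}\int_\gamma Wu^2|\mu|\ls\e^{-1}.
\end{equation}

\emph{Step 4: Conclusion.} Since $\int f^1\ud v=[h]\leq U^{2/p}$, \eqref{Lp} gives the first bound in \eqref{en1}. For the other bounds take $p=2$, and use $W^2/w\ls W$ together with
\[
(f^1)^\perp=(h-[h])W+\e^2[h](w-M).\qedhere
\]
\end{proof}

\subsection{Kernel Estimate}

\begin{lemma}\label{kernel}
For small $\e$, we have $\nm{\rho^\e-J\rho^\e}+\e\nm{\nabla J\rho^\e}\ls\e^{1/2}$.
\end{lemma}

\begin{proof}
Put $\theta=\e^2J\rho^\e$, so that $-\cA\theta=\rho^\e-J\rho^\e$. Define $I\geq0$ by
\[
I^2=-\int_0^\tau\!\!\int_\Omega\rho^\e\cA\theta=\nm{\rho^\e-J\rho^\e}^2+\e^2\int_0^\tau\!\!\int_\Omega D\nabla J\rho^\e\cdot\nabla J\rho^\e.
\]
Elliptic regularity and the trace inequality give
\[
\nm\theta_{L^2H^2}\ls I,\qquad\nm{\nabla\theta}\ls\e I,\qquad\nm{\nabla\theta}_{L^2L^2(\p\Omega)}\ls\e^{1/2}I.
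\]
The conservation law gives $\p_t\theta=-\e J\dv j$. So \eqref{J1} and Lemma \ref{energy} imply
\[
\e\nm{\nabla\p_t\theta}\ls\nm j\ls\e^{1/2},\qquad\nm{\nabla\theta(t)}\ls\e\nm{\rho^\e(t)}\ls\e^{1/2}.
\]
Use $\e\chi\cdot\nabla\theta$ as the test function in \eqref{weak}. By \eqref{Pchi},
\[
I^2=\int_0^\tau\!\!\int_\Omega\rho^\e DF\cdot\nabla\theta+\iiint f\big(S[\theta]-\e^{-1}v\cdot\nabla\theta\big)+\int_\gamma f\,\chi\cdot\nabla\theta\,\mu-\e\Big[\iint f\,\chi\cdot\nabla\theta\Big]_0^\tau.
\]
By Lemma \ref{energy}, \eqref{pair} and \eqref{Stheta}, these four terms are bounded by constant multiples of
\[
\e^{-1/2}\cdot\e I,\qquad\e^{1/2}(\e^{1/2}+I),\qquad\e^{1/2}I,\qquad\e\cdot\e^{-1/2}\cdot\e^{1/2}.
\]
Thus $I^2\ls\e^{1/2}I+\e$.
\end{proof}

\subsection{Synthesis}

\begin{proposition}\label{consistent}
For small $\e$ and every $\xi\in X_\tau$, the solution of \eqref{lin} satisfies
\[
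\big|\cB_\tau[\rho^\e,F](\xi)\big|\ls\e^{1/2}\nm\xi_X.
\]
\end{proposition}

\begin{proof}
Normalize $\nm\xi_X=1$, and insert \eqref{Xi} and \eqref{PXi} in \eqref{weak}. We compare the result with \eqref{B}.

Lemma \ref{bdry} and \eqref{en2} identify the boundary term up to $O(\e^{1/2})$. At $t=0$ and $t=\tau$,
\[
\Big|\iint f(\Xi-\xi)\Big|\ls\e\nm{f(t)}_w\nm{\nabla J\xi(t)}\ls\e^{1/2}.
\]
By \eqref{pair}, Lemma \ref{source} and \eqref{en2},
\[
\Big|\iiint f(S_1+S_2)\Big|\leq\nm{f^\perp}_w\nm{S_1}_*+\nm{\beta f}_w\nm{\beta^{-1}S_2}_*\ls\e^{1/2}.
\]
Next we remove $J$ from the main terms. By Lemma \ref{kernel}, \eqref{en1} and \eqref{J2},
\begin{align*}
\Big|\iint\rho^\e\cA(\xi-J\xi)\Big|&=\Big|\iint(\rho^\e-J\rho^\e)\cA\xi\Big|\ls\e^{1/2},\\
\Big|\iint\rho^\e DF\cdot\nabla(\xi-J\xi)\Big|&\ls\e^{-1/2}\cdot\e.
\end{align*}
Only $\e\lambda\p_tb$ remains. We split $\rho^\e$ and integrate by parts in $x$:
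\[
\e\iint\rho^\e\lambda\p_tb=\e\iint(\rho^\e-J\rho^\e)\lambda\p_tb-\e\iint\dv\big(\lambda\zeta N\,J\rho^\e\big)\,J\p_t\xi.
\]
There is no boundary term, because $J\p_t\xi\in H^1_0$. Both integrals are $O(\e^{1/2})$, by Lemma \ref{kernel}, \eqref{best} and Poincar\'e's inequality.
\end{proof}

\section{Proof of Main Theorems}

\subsection{Proof of Theorem \ref{main}}

Part (i) is Proposition \ref{global}. For parts (ii) and (iii), let $A=1+\nm E_{L^\infty}$, and let $\Pi$ be the nearest-point projection of $\R^d$ onto the closed ball of radius $A$. The \emph{truncated system} is \eqref{BP} with $E^\e$ replaced by $\Pi E^\e$ in the kinetic equations.

\emph{Step 1: Existence for the truncated system.} Fix $\e$ and $p>d$. Given a vector field $G\in C([0,T]\times\bar\Omega)\cap L^\infty W^{1,p}$, solve \eqref{lin} for each species with $F=a\Pi(E_*+G)$. Let $G'=\cE[\rho^\e_+-\rho^\e_-]$. By \eqref{crude}, the conservation law and \eqref{ell},
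\[
\nm{G'(t)}_{W^{1,p}}\leq C_\e,\qquad\nm{G'(t)-G'(s)}_{L^2}\leq C_\e|t-s|,
\]
where $C_\e$ does not depend on $G$. These two conditions define a compact convex subset of $C([0,T]\times\bar\Omega)$. The map $G\mapsto G'$ is continuous on it, by compactness and the weak-$*$ continuity noted after \eqref{crude}. Schauder's theorem gives a bounded solution of the truncated system on $[0,T]$.

\emph{Step 2: Closing the bound on the field.} Consider any bounded solution of either \eqref{BP} or the truncated system. Put $r_a=\rho_a^\e-\rho_a$. Since $r_a\in L^\infty\cap C([0,T];H^{-1})$, the difference $E^\e-E=\cE[r_+-r_-]$ is continuous on $[0,T]\times\bar\Omega$. It vanishes at $t=0$. Let $\tau_0\in(0,T]$ be maximal such that $|E^\e-E|\leq1$ on $[0,\tau_0]\times\bar\Omega$.

On this interval $|E^\e|\leq A$, so the truncation is inactive. Each $f_a^\e$ solves \eqref{lin} with $F=aE^\e$. Proposition \ref{consistent} and Lemma \ref{stab} give
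\begin{equation}\label{close1}
\sup_{t\leq\tau_0}\nm{(E^\e-E)(t)}_{L^2}+\sum_a\nm{r_a}_{L^2((0,\tau_0)\times\Omega)}\ls\e^{1/2}.
\end{equation}
For $p>d$, \eqref{en1} and \eqref{ell} give $\sup_{t\leq\tau_0}\nm{(E^\e-E)(t)}_{W^{1,p}}\ls\e^{-1/p}$. By the Gagliardo--Nirenberg inequality,
\begin{equation}\label{close2}
\sup_{t\leq\tau_0}\nm{(E^\e-E)(t)}_{L^\infty}\ls\e^{\theta_p/2-(1-\theta_p)/p},\qquad\theta_p=\frac{1-d/p}{1-d/p+d/2}.
\end{equation}
The exponent tends to $\frac1{d+2}$ as $p\to\infty$. Fix $p$ so large that it is positive. The constant in \eqref{close2} does not depend on $\tau_0$ or on the solution, so the left-hand side is at most $\frac12$ for small $\e$. By continuity, $\tau_0=T$.

In particular, the solution from Step 1 solves \eqref{BP}. Since $f_a^\e-\rho_aM=(f_a^\e)^\perp+r_aM$, \eqref{rate} follows from \eqref{close1} and \eqref{en2}. The uniform bound on the field is \eqref{close2} with $p$ large. This proves (ii).

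\emph{Step 3: Optimality.} We omit the index $a$. We claim that there is $\Psi\in C^1_c((0,T)\times\gamma_-)$ with
\[
\ol{\mu\Psi}\equiv0,\qquad\int_\gamma g\Psi\mu\neq0.
\]
Let $\Psi_0(x,v)$ be a radial bump function in $v$, supported in the ball $|v-2N(x)|\leq1$ and normalized by $\ol{\mu\Psi_0}=1$. If the claim fails, apply it to $\Psi_1-\Psi_0\,\ol{\mu\Psi_1}$ for arbitrary $\Psi_1\in C_c^1((0,T)\times\gamma_-)$. We obtain $g=M\int g\Psi_0\mu\ud v$ almost everywhere, contrary to the hypothesis.

Take $\varrho\in C_c^1([0,1))$ with $\varrho(0)=1$, and put $\Xi=\e\Psi(t,\pi(x),v)\varrho(\eta)$. Then
\[
\cP\Xi=\e^{-1}\big(\mu\Psi\varrho'+\varrho L\Psi\big)+O(\mathbf 1_{\eta\leq1}).
\]
The first term has zero average and norm $\nm\cdot_*\ls\e^{-1/2}$. By \eqref{weak}, \eqref{pair} and \eqref{en2},
\[
\Big|\int_\gamma g\Psi\mu\Big|\ls\e^{-1/2}\nm{(f^\e)^\perp}_w+\e^{1/2}\nm{\beta f^\e}_w\ls\e^{-1/2}\nm{(f^\e)^\perp}_w+\e.
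\]
The left-hand side is a fixed positive number, and $\nm{(f^\e)^\perp}_w\ls\nm{f^\e-\rho M}_w$. This proves (iii).\qed

\subsection{Proof of Theorem \ref{steady}}

The existence argument uses Maxwellian barriers, as in \cite{P92}. We include it to show that the bound is uniform in $\e$.

Fix $\e$, $p>d$ and $\delta>0$. Let $\phi\in W^{2,p}(\Omega)$ equal $\phi_b$ on $\p\Omega$, and put $A_1=A_0e^{A_0}$. The function $A_1e^{-a\phi}M$ solves the equation in \eqref{lin} with $F=-a\nabla\phi$, and it dominates $g_a$ on $\gamma_-$. So it dominates the solution $\widetilde f_a$ of \eqref{lin} with zero initial data, for all $t>0$. Then $f_a=\delta\int_0^\infty e^{-\delta t}\widetilde f_a\ud t$ solves
\[
\delta f_a+\e^{-1}(v\cdot\nabla_x-a\nabla\phi\cdot\nabla_v)f_a=\e^{-2}Q_af_a,\qquad f_a|_{\gamma_-}=g_a,\qquad0\leq f_a\leq A_1e^{-a\phi}M.
\]
This solution is unique, by Lemma \ref{green} with $\Phi$ approximating the absolute value.

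Put $u_a=e^{a\phi}\int f_a\ud v\in[0,A_1]$, and let $\phi'$ be the unique solution of the monotone problem
\[
-\Delta\phi'=u_+e^{-\phi'}-u_-e^{\phi'}+\dop,\qquad\phi'|_{\p\Omega}=\phi_b.
\]
The functions $\pm\big(A_0+(A_0+A_1)(-\Delta)^{-1}1\big)$ are barriers. Hence $\nm{\phi'}_{W^{2,p}}\leq C_0$, with $C_0$ independent of $\phi$, $\delta$ and $\e$. The potentials that satisfy this bound and the boundary condition form a compact convex subset of $C^1(\bar\Omega)$. By weak-$*$ compactness and uniqueness, $\phi\mapsto\phi'$ is continuous on this set. It therefore has a fixed point. Let $\delta\to0$. Along a subsequence the potentials converge in $C^1$ and the distributions converge weak-$*$. The limit is a stationary solution of \eqref{BP} with $0\leq f_a^\e\leq CM$.

Now take a sequence of such solutions with $\e\to0$. Along a subsequence, $\rho_a^\e\to\rho_a$ weak-$*$ in $L^\infty$ and strongly in $H^{-1}$, and $E^\e\to E$ uniformly by \eqref{ell}. Regard $f^\e$ as a solution on $[0,1]$ with initial datum $f^\e$. Then \eqref{data} holds uniformly in $\e$, with a larger $A_0$, and the fields are uniformly bounded.

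Define $\cB_\tau$ with $\rho_a^{\ini}=\rho_a$. Proposition \ref{consistent} gives
\[
\big|\cB_\tau[\rho_a^\e,aE^\e](\xi)\big|\ls\big(\e^{1/2}+\nm{\rho_a^\e-\rho_a}_{H^{-1}}\big)\nm\xi_X.
\]
Letting $\e\to0$ shows that $\rho_\pm$ is a bounded stationary solution of \eqref{DD}. Lemma \ref{stab} then gives $\rho_a^\e\to\rho_a$ in $L^2(\Omega)$, and \eqref{en2} completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{BCN} C. Bardos, R. E. Caflisch and B. Nicolaenko, \emph{The Milne and Kramers problems for the Boltzmann equation of a hard sphere gas}, Comm. Pure Appl. Math., 39 (1986), pp. 323--352.

\bibitem{BSS} C. Bardos, R. Santos and R. Sentis, \emph{Diffusion approximation and computation of the critical size}, Trans. Amer. Math. Soc., 284 (1984), pp. 617--649.

\bibitem{BT} N. Ben Abdallah and M. L. Tayeb, \emph{Diffusion approximation for the one dimensional Boltzmann--Poisson system}, Discrete Contin. Dyn. Syst. Ser. B, 4 (2004), pp. 1129--1142.

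\bibitem{BAT} S. Ben Ali and M. L. Tayeb, \emph{Diffusion limit of a Boltzmann--Poisson system: case of general inflow boundary data profile}, Tunis. J. Math., 6 (2024), pp. 455--479.

\bibitem{BLP} A. Bensoussan, J.-L. Lions and G. C. Papanicolaou, \emph{Boundary layers and homogenization of transport processes}, Publ. Res. Inst. Math. Sci., 15 (1979), pp. 53--157.

\bibitem{Bl} A. Blaustein, \emph{Diffusive limit of the Vlasov--Poisson--Fokker--Planck model: quantitative and strong convergence results}, arXiv:2210.10396.

\bibitem{CJ} H. Chen and J. Jin, \emph{Stationary Vlasov--Poisson--Boltzmann system in a convex domain}, arXiv:2606.04960.

\bibitem{DMS} J. Dolbeault, C. Mouhot and C. Schmeiser, \emph{Hypocoercivity for linear kinetic equations conserving mass}, Trans. Amer. Math. Soc., 367 (2015), pp. 3807--3828.

\bibitem{GG} H. Gajewski and K. Gr\"oger, \emph{On the basic equations for carrier transport in semiconductors}, J. Math. Anal. Appl., 113 (1986), pp. 12--35.

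\bibitem{GP} F. Golse and F. Poupaud, \emph{Limite fluide des \'equations de Boltzmann des semi-conducteurs pour une statistique de Fermi--Dirac}, Asymptotic Anal., 6 (1992), pp. 135--160.

\bibitem{GW} Y. Guo and L. Wu, \emph{$L^2$ diffusive expansion for neutron transport equation}, arXiv:2301.11996.

\bibitem{MT} N. Masmoudi and M. L. Tayeb, \emph{Diffusion limit of a semiconductor Boltzmann--Poisson system}, SIAM J. Math. Anal., 38 (2007), pp. 1788--1807.

\bibitem{Mi} S. Mischler, \emph{On the trace problem for solutions of the Vlasov equation}, Comm. Partial Differential Equations, 25 (2000), pp. 1415--1443.

\bibitem{O} Z. Ouyang, \emph{Diffusive limit of the unsteady neutron transport equation in bounded domains}, arXiv:2303.15424.

\bibitem{OW} Z. Ouyang and L. Wu, \emph{Kinetic wedge layers and diffusive limit of neutron transport in polygonal domains}, arXiv:2609.00698.

\bibitem{P91} F. Poupaud, \emph{Diffusion approximation of the linear semiconductor Boltzmann equation: analysis of boundary layers}, Asymptotic Anal., 4 (1991), pp. 293--317.

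\bibitem{P92} F. Poupaud, \emph{Boundary value problems for the stationary Vlasov--Maxwell system}, Forum Math., 4 (1992), pp. 499--527.

\bibitem{WLL} H. Wu, T.-C. Lin and C. Liu, \emph{Diffusion limit of kinetic equations for multiple species charged particles}, arXiv:1306.3053.

\bibitem{WG} L. Wu and Y. Guo, \emph{Geometric correction for diffusive expansion of steady neutron transport equation}, Comm. Math. Phys., 336 (2015), pp. 1473--1553.

\end{thebibliography}
\end{document}
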